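# Confinement and the Bolgiano scale: two-sided bounds for Rayleigh-Taylor turbulence in a thin cell

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Rayleigh-Taylor turbulence in a periodic cell whose width $L_y$ is much smaller than its other sides. From the Boussinesq equations, with no assumed scaling exponent, we prove bounds that place the Bolgiano crossover at $L_y$ and determine the energy dissipation rate, $\varepsilon\asymp L_y^{1/2}\langle|\beta g\,\delta T(L_y)|^{3/2}\rangle$. The constants depend only on three dimensionless ratios. The upper bound requires one condition at one scale: interactions among two-dimensional modes must carry downscale at most half of the dissipated power. The law allows arbitrary intermittency and contains the known decay $\varepsilon\sim t^{-3/5}$ as its dimensional special case.

---

In convective flows, from the oceans to stellar interiors, the temperature both drives the motion and is mixed by it. Its role depends on the scale. Small eddies transport it passively and follow the Kolmogorov-Obukhov theory. Beyond a crossover length, buoyancy is expected to compete with inertia, as proposed by Bolgiano and Obukhov [1,2]. What sets this length is a long-standing question [3].

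For Rayleigh-Taylor (RT) turbulence, Chertkov [4] predicted Kolmogorov scaling in three dimensions and Bolgiano scaling in two, where it was observed in [5]. Boffetta, De Lillo, Mazzino and Musacchio [6] then simulated a thin cell and found both regimes, joined at the width $L_y$. Matching the two dimensional laws there, they obtained
$$\varepsilon\simeq(\beta g)^{6/5}\varepsilon_T^{3/5}L_y^{4/5}\propto t^{-3/5},\tag{1}$$
where $\varepsilon_T$ is the thermal dissipation rate. A related cutoff was later found in Rayleigh-Bénard cells [7], and the subject is reviewed in [8,9]. To our knowledge, this picture still rests on matching and on simulations. Moreover, (1) ignores the temperature intermittency reported in [5,6]. Intermittent corrections to Bolgiano scaling have been described by refined similarity hypotheses [10,11], which postulate a local balance of buoyancy and inertia.

In this Letter we derive that balance at the scale $L_y$, and replace (1) by a two-sided law that survives intermittency. One side follows from an inequality for the energy flux in a slab. The other follows from an inequality for the baroclinic torque. The exact budgets of convection [12] cannot give this second side, because they contain only the correlation of velocity and temperature increments, and not their size.

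We write $b=\beta gT$, with $\beta$ the expansion coefficient and $g$ gravity. The velocity $\mathbf u=(u_x,u_y,w)$ is incompressible and
$$\partial_t\mathbf u+\mathbf u\cdot\nabla\mathbf u=-\nabla p+\nu\nabla^2\mathbf u+b\,\mathbf e_z,\qquad \partial_tb+\mathbf u\cdot\nabla b=\kappa\nabla^2b .\tag{2}$$
As in [6], the box is periodic, $L_y\ll L_x,L_z$, and the fluid starts from rest with $|T|\le\theta_0/2$. We consider any smooth solution, with any $\nu,\kappa>0$.

Let $[f]$ be the mean of $f$ over the box. We average over the history up to time $t$:
$$\langle f\rangle=\frac{\int_0^t\chi\,[f]\,dt'}{\int_0^t\chi\,dt'},\qquad \chi(t')=\cos^3\frac{\pi t'}{2t},\qquad \|f\|_p=\langle|f|^p\rangle^{1/p}.$$
If $f$ vanishes initially, then $\langle\partial_tf\rangle=-\langle f\chi'/\chi\rangle$. Since $\chi'\le0$ and $\|\chi'/\chi\|_3=3\pi/2t$, such an $f$ satisfies
$$|\langle\partial_tf\rangle|\le5\|f\|_{3/2}/t,\qquad \langle\partial_tf\rangle\ge0\ \text{ if }[f]\ge0\text{ at all times}.\tag{3}$$

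The dissipation rates are $\varepsilon=\nu\langle|\nabla\mathbf u|^2\rangle$ and $\varepsilon_T=\kappa\langle|\nabla T|^2\rangle$. With $\delta_{\boldsymbol\ell}f=f(\mathbf x+\boldsymbol\ell)-f(\mathbf x)$, we define
$$U(r)=\max_{|\boldsymbol\ell|\le r}\|\delta_{\boldsymbol\ell}\mathbf u\|_3,\qquad \Theta(r)=\max_{|\boldsymbol\ell|\le r}\|\delta_{\boldsymbol\ell}b\|_{3/2},$$
and write $U_0,\Theta_0$ for their values at $L_y$. Both functions are nondecreasing. By the triangle inequality, replacing $r$ by $\lambda r$ with $\lambda\ge1$ multiplies them by at most $2\lambda$. From them we form
$$\mathrm{Ri}(r)=\frac{r\Theta}{U^2},\qquad \varepsilon_*(r)=r^{1/2}\Theta^{3/2},\qquad \sigma(r)=\frac r{Ut}+\frac{\nu+\kappa}{Ur}.$$
The Richardson number $\mathrm{Ri}$ compares buoyancy with inertia. The Bolgiano crossover is the scale at which it reaches order one. We call $r$ *inertial* if $\sigma(r)\le1/2$.

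An overbar denotes the average in $y$, and a tilde denotes a filter. For $r<L_y$ the filter is the isotropic Gaussian of variance $r^2$ in each direction. For $r\ge L_y$ it is the average in $y$ followed by the same Gaussian in $(x,z)$. Put $\tau(f_1,f_2)=\widetilde{f_1f_2}-\tilde f_1\tilde f_2$. The energy flux and the buoyancy work below the scale $r$ are
$$\Pi(r)=-\langle\partial_j\tilde u_i\,\tau(u_i,u_j)\rangle,\qquad B(r)=\langle\tau(w,b)\rangle .$$
As in studies of forced thin layers [13,14], we single out the flux due to planar motions alone,
$$\Pi_P(r)=-\sum_{i,j\in\{x,z\}}\langle\partial_j\tilde u_i\,\tau(\bar u_i,\bar u_j)\rangle .$$

Three numbers enter the result. The first two are
$$K=\frac{U_0^3}{\varepsilon L_y},\qquad \gamma=\gamma(L_y),\quad\text{where}\quad\gamma(r)=\frac{\Theta(r)}{r\,\|\partial_x\tilde b\|_{3/2}} .$$
Here $K$ is a Kolmogorov constant, and $\gamma$ compares all temperature increments with the resolved horizontal ones. The third number is $M=\Lambda/L_y$, where $\Lambda\ge L_y$ is any scale at which the strain has dropped enough that
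$$\frac{U(\Lambda)}\Lambda\le\frac1{8C_1K}\,\frac{U_0}{L_y}.\tag{4}$$
The absolute constant $C_1$ is that of (11) below. If $U(r)\le AU_0(r/L_y)^\alpha$ for $r\ge L_y$, with any $\alpha<1$, one can take $M=\max\{1,(8C_1KA)^{1/(1-\alpha)}\}$.

None of these numbers compares buoyancy with inertia. In Kolmogorov's phenomenology all three are bounded even when the temperature is entirely passive. They involve only third moments of velocity and a ratio of temperature moments of equal order, so bounding them does not exclude intermittency.

The condition on the flux is
$$\Pi_P(\Lambda)\le\varepsilon/2 .\tag{5}$$
To interpret it, let $\bar{\mathbf v}=(\bar u_x,\bar w)$ have vorticity $\bar\omega$. Then $\Pi_P=\langle\bar{\mathbf v}\cdot e^{r^2\nabla^2}(\bar{\mathbf v}\cdot\nabla\bar{\mathbf v})\rangle$, which vanishes at $r=0$, and
$$\frac{d\Pi_P}{d(r^2)}=-\langle\bar\omega\,e^{r^2\nabla^2}(\bar{\mathbf v}\cdot\nabla\bar\omega)\rangle .$$
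The right side is minus the planar enstrophy flux. Thus (5) holds with room to spare if planar advection moves enstrophy downscale, on average over the scales below $\Lambda$. This is the classical property of two-dimensional flow [15], and it agrees with the fluxes measured in [6,13].

Below, $c,C$ are positive absolute constants. Primed constants may also depend on $K,\gamma,M$. The symbol $\asymp$ means that the ratio of the two sides is bounded above and below.

**Theorem.** *Suppose that $L_y$ is inertial.*

*(i) At every inertial $r\ge L_y$ one has $\mathrm{Ri}(r)\le C\gamma(r)^2$. At every inertial $r\le L_y$,*
$$U(r)^3\ge c'\varepsilon r,\qquad \mathrm{Ri}(r)\le C'(r/L_y)^{1/3}.\tag{6}$$

*(ii) If (5) holds, then $M^{-2}\le\mathrm{Ri}(L_y)\le C\gamma^2$, and*
$$c\,\gamma^{-3}\,L_y^{1/2}\Theta_0^{3/2}\;\le\;K\varepsilon\;\le\;M^3\,L_y^{1/2}\Theta_0^{3/2}.\tag{7}$$

*(iii) Assume (5). Let $r$ be an inertial scale with $|\Pi(r)|\ge sU^3/r$ and $\sigma(r)\le cs$ for some $s>0$. Then*
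$$U(r)^3\asymp\begin{cases}\varepsilon r,& r\le L_y,\\ r^{3/2}\,\Theta(r)^{3/2},& r\ge L_y,\end{cases}\tag{8}$$
*with constants depending only on $K,\gamma,M,s$ and, for $r\ge L_y$, on $\gamma(r)$.*

Parts (i) and (ii) say that buoyancy is negligible well below $L_y$ and comparable with inertia at $L_y$. Part (iii) gives the two coexisting regimes. Its extra assumption is Kolmogorov's hypothesis of nonvanishing skewness [16].

**Proof.** We begin with the standard coarse-graining estimates [17]. If $G$ is the kernel of the filter, then
$$\tau(f_1,f_2)(\mathbf x)=\tfrac12\iint G(\mathbf x-\mathbf x')G(\mathbf x-\mathbf x'')\,\big(f_1(\mathbf x')-f_1(\mathbf x'')\big)\big(f_2(\mathbf x')-f_2(\mathbf x'')\big)\,d\mathbf x'd\mathbf x'' .$$
Derivatives fall on the kernels, and each costs a factor $1/r$. Derivatives of $G$ have zero integral, so derivatives of filtered fields are also averages of increments. For $r\ge L_y$ only derivatives in $x,z$ occur, and displacements in $y$ are at most $r$. Using $\|\delta_{\boldsymbol\ell}\mathbf u\|_3\le(1+|\boldsymbol\ell|/r)U(r)$, its analogue for $b$, and Hölder's inequality, we obtain
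$$\begin{aligned}
\|\nabla^n\tilde{\mathbf u}\|_3&\le CU/r^n, & \|\nabla^n\tilde b\|_{3/2}&\le C\Theta/r^n &&(1\le n\le3),\\
\|\nabla^n\tau(\mathbf u,\mathbf u)\|_{3/2}&\le CU^2/r^n, & \|\nabla^n\tau(\mathbf u,b)\|_1&\le CU\Theta/r^n &&(0\le n\le2).
\end{aligned}\tag{9}$$

Subtracting the energy balance of $\tilde{\mathbf u}$ from that of $\mathbf u$ gives
$$\varepsilon=\Pi+B+R,\qquad R=\nu\langle|\nabla\tilde{\mathbf u}|^2\rangle-\tfrac12\langle\partial_t\tau(u_i,u_i)\rangle .\tag{10}$$
By (3) and (9), $|\Pi|\le CU^3/r$, $|B|\le CU\Theta$ and $|R|\le C\sigma U^3/r$.

We now use the geometry. For $r\ge L_y$ the field $\mathbf v=(\tilde u_x,\tilde w)$ is independent of $y$ and divergence-free in the plane. It satisfies
$$\partial_t\mathbf v+\mathbf v\cdot\nabla\mathbf v=-\nabla\tilde p-\nabla\cdot\boldsymbol\tau+\nu\nabla^2\mathbf v+\tilde b\,\mathbf e_z,$$
where $\tau_{ij}=\tau(u_i,u_j)$ and $i,j\in\{x,z\}$. The mean of $|\mathbf u|^2-|\mathbf v|^2$ is nonnegative and vanishes initially. Subtracting the two energy balances and using the second part of (3), we find
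$$\varepsilon\le B-\langle\partial_jv_i\,\tau_{ij}\rangle+\nu\langle|\nabla\mathbf v|^2\rangle .$$

Write $\mathbf u=\bar{\mathbf u}+\mathbf u'$. The cross terms vanish on averaging in $y$, so
$$\tau_{ij}=\tau(\bar u_i,\bar u_j)+\widetilde{u_i'u_j'} .$$
The field $-\mathbf u'$ is an average of increments across the cell, and hence $\|\mathbf u'\|_3\le U_0$. With (9), there is therefore an absolute constant $C_1$ such that, for every $r\ge L_y$,
$$\varepsilon\le\Pi_P(r)+B(r)+C_1\frac{U(r)}r\left(U_0^2+\nu\frac{U(r)}r\right),\qquad |B(r)|\le C_1U(r)\Theta(r).\tag{11}$$
This is where confinement acts. In an unconfined flow the three-dimensional stress has size $U(r)^2$. In the slab it stops growing at $U_0^2$.

Take $r=\Lambda$. Condition (4) says that $C_1U_0^2U(\Lambda)/\Lambda\le\varepsilon/8$. Also $\nu U(\Lambda)/\Lambda\le2\nu U_0/L_y\le U_0^2$, because $L_y$ is inertial. Under (5), inequality (11) thus gives
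$$\varepsilon\le4B(\Lambda).\tag{12}$$
Since $\Theta(\Lambda)\le2M\Theta_0$,
$$\varepsilon\le4C_1U(\Lambda)\Theta(\Lambda)\le4\cdot\frac{\varepsilon ML_y}{8U_0^2}\cdot2M\Theta_0=\varepsilon M^2\,\mathrm{Ri}(L_y).$$
This proves $\mathrm{Ri}(L_y)\ge M^{-2}$.

For the opposite bound, let $r\ge L_y$ be inertial and put
$$\omega=\partial_xv_z-\partial_zv_x,\qquad q=\partial_x\tilde b,\qquad D=\partial_t+\mathbf v\cdot\nabla .$$
The filtered equations give $D\omega=q+e_1$ and $Dq=e_2$, where
$$e_1=\nu\nabla^2\omega-\operatorname{curl}(\nabla\cdot\boldsymbol\tau),\qquad e_2=\kappa\nabla^2q-\partial_x\mathbf v\cdot\nabla\tilde b-\partial_x\nabla\cdot\tau(\mathbf u,b).$$
By (9) and $\sigma\le1/2$,
$$\|e_1\|_{3/2}\le CU^2/r^2,\qquad\|e_2\|_1\le CU\Theta/r^2 .\tag{13}$$

The idea is that a large torque $q$ which changes slowly must produce a large vorticity. A quadratic virial identity of this kind was used for the two-dimensional Boussinesq equations in [18]. To reach the moment of order $3/2$ we use instead
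$$F=\frac{\omega q}{W^{1/2}},\qquad W=|q|+a\omega^2+\eta,$$
with constants $a,\eta>0$. This is a $C^1$ function of $(\omega,q)$, with
$$F_\omega=\frac{q(|q|+\eta)}{W^{3/2}},\qquad F_q=\frac{\omega\,(W-|q|/2)}{W^{3/2}} .$$
It follows that
$$|F|\le|\omega||q|^{1/2},\qquad|F_\omega|\le|q|^{1/2},\qquad|F_q|\le a^{-1/2},\qquad qF_\omega\ge|q|^3W^{-3/2}.$$

Since $\mathbf v$ is divergence-free, averaging $DF$ yields
$$\langle qF_\omega\rangle=\langle\partial_tF\rangle-\langle e_1F_\omega\rangle-\langle e_2F_q\rangle .$$
The function $F$ vanishes initially. By (3), (13) and Hölder's inequality, the first two terms on the right are each at most $C\|q\|_{3/2}^{1/2}U^2/r^2$ in modulus. The third is at most $Ca^{-1/2}U\Theta/r^2$. On the left we let $\eta\to0$ and use
$$\frac{|q|^3}{(|q|+a\omega^2)^{3/2}}\ge2^{-3/2}\left(|q|^{3/2}-a^{3/2}|\omega|^3\right),$$
which is checked separately for $|q|\ge a\omega^2$ and $|q|<a\omega^2$. Divide by $(U/r)^3$, and set $Q=r^2\|q\|_{3/2}/U^2=\mathrm{Ri}/\gamma(r)$. The result is
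$$Q^{3/2}\le C\left(a^{3/2}+a^{-1/2}\,\mathrm{Ri}+Q^{1/2}\right).$$

Choose $a=\mathrm{Ri}^{1/2}$. Then either $Q\le C\,\mathrm{Ri}^{1/2}$ or $Q\le C$. Since (9) also gives $Q\le C\,\mathrm{Ri}$, in both cases $Q^2\le C\,\mathrm{Ri}$. Hence $\mathrm{Ri}(r)\le C\gamma(r)^2$. The identity
$$K\varepsilon=\mathrm{Ri}(L_y)^{-3/2}\,\varepsilon_*(L_y)$$
now completes the proof of (ii).

To prove (6), let $r\le L_y$ be inertial. The bound just obtained gives
$$\Theta(r)\le\Theta_0\le C\gamma^2U_0^2/L_y=C'\varepsilon^{2/3}L_y^{-1/3}.$$
By (10), $\varepsilon\le CU^3/r+CU\Theta$. For $X=U/(\varepsilon r)^{1/3}$ this implies $1\le CX^3+C'X$, so $X\ge c'$. Substituting these bounds on $U$ and $\Theta$ into $\mathrm{Ri}$ gives the second part of (6). Condition (5) has not been used in (i).

Finally, under the assumptions of (iii), equation (10) gives $sU^3/(2r)\le\varepsilon+CU\Theta$. By Young's inequality,
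$$U^3/r\le C\left(s^{-1}\varepsilon+s^{-3/2}\varepsilon_*(r)\right).$$
The function $\varepsilon_*(r)$ is increasing, and $\varepsilon_*(L_y)\asymp\varepsilon$ by (7). So the first term controls the right side for $r\le L_y$, and the second controls it for $r\ge L_y$. These are the upper bounds in (8). The lower bounds are those of (i). ∎

The proof also gives the direction of the cascades, at scales where (iii) applies. For $r\le L_y$, equations (6) and (10) show that $\Pi=\varepsilon\,[1+O(\sigma+(r/L_y)^{1/3})]$. For $r\gg L_y$ one has $U^3/r\asymp\varepsilon_*(r)\ge c'(r/L_y)^{1/2}\varepsilon$. If the buoyancy work $B(r)$ is nonnegative, (10) then excludes a positive flux of size $sU^3/r$, so $\Pi\asymp-\varepsilon_*(r)$.

Condition (5) can be exchanged for another one. Let $Z=\langle\omega\operatorname{curl}(\nabla\cdot\boldsymbol\tau)\rangle$ be the flux of $\omega^2/2$ due to all unresolved motions. The equation for $\omega$ has no stretching term when $r\ge L_y$, so (3) and (9) give $Z\le\langle\omega q\rangle\le CU\Theta/r^2$. If $Z(L_y)\ge z\,U_0^3/L_y^3$ for some $z>0$, then $\mathrm{Ri}(L_y)\ge cz$. The theorem then holds without (4) and (5), with $cz$ in place of $M^{-2}$.

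We turn to the consequences for the RT mixing layer. Suppose that (5) holds and that $K,\gamma,M$ stay bounded. Suppose also that the layer has width $h\simeq\beta g\theta_0t^2$, and that inside it $\langle|\delta T|^p\rangle\simeq\theta_0^p(r/h)^{\zeta_p}$ for $L_y\le r\ll h$. Both sides of (7) are linear in the average, so the fraction of the box filled by the layer cancels. With $\zeta=\zeta_{3/2}$, the dissipation rate in the layer is
$$\varepsilon\simeq(\beta g\theta_0)^{3/2}L_y^{1/2}\,(L_y/h)^{\zeta}\propto t^{-2\zeta}.\tag{14}$$
By (8), the third-order velocity exponent above $L_y$ is $3/2+\zeta$. The dimensional value $\zeta=3/10$ recovers (1) and the exponent $9/5$ of [6]. For $\varepsilon_T\simeq\theta_0^2/t$, the conventional Bolgiano length is
$$L_B=\varepsilon^{5/4}\varepsilon_T^{-3/4}(\beta g)^{-3/2}\simeq L_y\,(L_y/h)^{5\zeta/4-3/8}.$$
It is therefore proportional to $L_y$ only when $\zeta=3/10$. The actual crossover stays at $L_y$ for every $\zeta$.

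The possible correction to (1) can be bounded on both sides. First, suppose that Yaglom's law holds in absolute value, that is, $\langle|\delta_{\boldsymbol\ell}\mathbf u|(\delta_{\boldsymbol\ell}T)^2\rangle\le K_T\varepsilon_T|\boldsymbol\ell|$ for all $\boldsymbol\ell$. The Cauchy-Schwarz inequality in the formula for $\tau$ gives $B(\Lambda)\le C\beta g\,(U(\Lambda)K_T\varepsilon_T\Lambda)^{1/2}$. With (12) and $U(\Lambda)\le2M(K\varepsilon L_y)^{1/3}$, we obtain
$$\varepsilon\le C'(K_T\varepsilon_T)^{3/5}(\beta g)^{6/5}L_y^{4/5}.\tag{15}$$
So (1) is an upper bound, whatever the intermittency.

Second, the balance of temperature variance at $r=L_y$ reads
$$\varepsilon_T=-\langle\nabla\tilde T\cdot\tau(\mathbf u,T)\rangle+\kappa\langle|\nabla\tilde T|^2\rangle-\tfrac12\langle\partial_t\tau(T,T)\rangle .$$
The maximum principle gives $|\nabla\tilde T|\le C\theta_0/L_y$. By (9), the first two terms are at most $C\theta_0U_0\Theta_0/(\beta gL_y)$. Integration by parts in time bounds the last one by $2V/t$, where $V$ is the initial value of $[\tau(T,T)]$. Using $\Theta_0\le C\gamma^2U_0^2/L_y$, we find
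$$\varepsilon\ge\frac c{K\gamma^2}\,\frac{\beta gL_y}{\theta_0}\left(\varepsilon_T-\frac{2V}t\right).\tag{16}$$
For a nearly flat initial interface, $V$ is at most of order $\theta_0^2L_y/L_z$. When $L_y\ll h\sim L_z$ and $\varepsilon_T\simeq\theta_0^2/t$, this term is negligible. Then (15) and (16) confine the decay of $\varepsilon$ between $t^{-3/5}$ and $t^{-1}$.

The exponents reported in [6] over a short range, $\zeta_2\simeq0.4$ and $\zeta_4\simeq0.6$, narrow this interval. Concavity of $\zeta_p$ gives $0.30\le\zeta\le0.35$, so the decay exponent in (14) lies between $0.6$ and $0.7$. If $\zeta_2=2/5$, the value $3/5$ is attained only when $\zeta_p$ is exactly linear on $[0,2]$. In every case the Reynolds number $U_0L_y/\nu$ decreases as $t^{-2\zeta/3}$. The width $L_y$ eventually leaves the inertial range, so the coexistence of the two regimes is an intermediate asymptotic state.

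In conclusion, the identification of the Bolgiano crossover with the width of the cell follows from two inequalities for the Boussinesq equations, and so does a dissipation law that includes intermittency. The result is conditional in a definite sense. We have not proved that RT flows satisfy (5), or that $K$, $\gamma$ and $M$ remain bounded, and we have not optimized the constants. These inputs concern only scales between $L_y$ and $\Lambda$ and can be measured in a simulation. Inequality (11) shows that, with these ratios bounded, the only alternative is a forward energy cascade carried by planar motions. Stress-free insulating side walls are covered by reflection, but no-slip walls are not. A direct test would be to check that $\varepsilon/\varepsilon_*(L_y)$ stays bounded above and below as the mixing layer grows.

---

[1] R. Bolgiano, J. Geophys. Res. **64**, 2226 (1959).

[2] A. M. Obukhov, Dokl. Akad. Nauk SSSR **125**, 1246 (1959).

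[3] D. Lohse and K.-Q. Xia, Annu. Rev. Fluid Mech. **42**, 335 (2010).

[4] M. Chertkov, Phys. Rev. Lett. **91**, 115001 (2003).

[5] A. Celani, A. Mazzino and L. Vozella, Phys. Rev. Lett. **96**, 134504 (2006).

[6] G. Boffetta, F. De Lillo, A. Mazzino and S. Musacchio, arXiv:1101.5917; J. Fluid Mech. **690**, 426 (2012).

[7] M. Kaczorowski, K.-L. Chong and K.-Q. Xia, J. Fluid Mech. **747**, 73 (2014).

[8] G. Boffetta and A. Mazzino, Annu. Rev. Fluid Mech. **49**, 119 (2017).

[9] A. Alexakis and L. Biferale, Phys. Rep. **767–769**, 1 (2018).

[10] R. Benzi, F. Toschi and R. Tripiccione, J. Stat. Phys. **93**, 901 (1998).

[11] E. S. C. Ching and W. C. Cheng, Phys. Rev. E **77**, 015303 (2008).

[12] V. Yakhot, Phys. Rev. Lett. **69**, 769 (1992).

[13] S. Musacchio and G. Boffetta, Phys. Fluids **29**, 111106 (2017).

[14] S. J. Benavides and A. Alexakis, J. Fluid Mech. **822**, 364 (2017).

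[15] R. Fjørtoft, Tellus **5**, 225 (1953); R. H. Kraichnan, Phys. Fluids **10**, 1417 (1967).

[16] A. N. Kolmogorov, Dokl. Akad. Nauk SSSR **32**, 16 (1941).

[17] P. Constantin, W. E and E. S. Titi, Commun. Math. Phys. **165**, 207 (1994).

[18] A. Kiselev, J. Park and Y. Yao, arXiv:2211.05070.
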